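\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{palatino}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\BB}{B\times B}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\BSi}{G_{\Bi}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\HH}{H\!H}
\newcommand{\hc}{\mathbb{H}^*}
\newcommand{\Cs}{\underline{\C}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Soergel bimodules and products of spheres]
{Hochschild homology of Soergel bimodules\\ from products of spheres}
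\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Soergel bimodules, Hochschild homology, Bott-Samelson spaces}

\begin{document}

\begin{abstract}
Webster and Williamson identified the Hochschild homology of a Soergel
bimodule with the cohomology of a perverse sheaf on a reductive group,
taken equivariantly for conjugation by a Borel subgroup. We give a
short proof of their theorem in all types. A Bott-Samelson space is,
up to homotopy, a torus quotient of a product of spheres, and for such
a space both sides are computed by the same Koszul complex. The general
case follows by cancelling direct summands.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we return to the geometric description of the
Hochschild homology of Soergel bimodules, due to Webster and Williamson
\cite{WW}, and deduce it from a calculation on the 3-sphere. Interest
in this homology goes back to Khovanov \cite{Kh}, who showed that in
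type A it provides the terms of a complex computing triply graded link
homology.

Fix a connected reductive group $G$ over $\C$, a Borel subgroup $B$
and a maximal torus $T\subset B$ of dimension $n$. Write $W$ for the
Weyl group and $T_c$ for the maximal compact subgroup of $T$.
Cohomology has complex coefficients. Since $B/T_c$ and $T/T_c$ are
contractible, the groups $B$, $T$ and $T_c$ give the same equivariant
cohomology. We put $S=H^*_T(pt)$, a polynomial ring on $n$ generators
of degree 2. For a graded $S$-bimodule $R$ we set
\[
  \HH_i(R)=\Tor_i^{S\otimes S}(S,R),\qquad
  \HH_*(R)=\bigoplus_i\HH_i(R)[i],
\]
where $(M[i])^k=M^{k+i}$. Thus $\HH_*(R)$ is an $S$-module graded by
polynomial degree minus Hochschild degree.

The group $\BB$ acts on $G$ by $(a,b)\cdot g=agb^{-1}$. Its orbits are
the double cosets $BwB$ and its stabilizers are connected. Hence the
simple equivariant perverse sheaves are the intersection cohomology
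complexes $\IC_w$ of the closures $G_w=\overline{BwB}$. An action of a
single copy of $B$ or $T$ will mean the action of the diagonal
subgroup, which on $G$ is conjugation.

\begin{defi}
A {\bf semi-simple complex} is an object of the equivariant derived
category $D^b_{\BB}(G)$ which is a finite direct sum of shifts of the
$\IC_w$.
\end{defi}

By a theorem of Soergel \cite[Lemma 5]{So}, $\IH^*_{\BB}(G_w)$ is the
indecomposable Soergel bimodule $R_w$, and the reader may take this as
the definition of $R_w$. The theorem we will prove is the following.

\begin{thm}[{Webster and Williamson \cite[Theorem 1.2]{WW}}]\label{main}
For every semi-simple complex $\F$ there is an isomorphism of graded
$S$-modules
\[
  \HH_*\big(\hc_{\BB}(G,\F)\big)\cong\hc_B(G,\F).
\]
In particular, $\HH_*(R_w)\cong\IH^*_B(G_w)$ for all $w\in W$.
\end{thm}

The two sides are related by an Eilenberg-Moore spectral sequence, and
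the earlier approaches bring in extra structure to control its
differentials and extensions. The proof in \cite{WW} uses the
equivalence of Bernstein and Lunts \cite{BL} between equivariant
sheaves on a point and dg-modules, together with its compatibility with
induction and restriction, to prove that the relevant dg-modules are
formal. Franz and Weber \cite{FW} equip the spectral sequence with
weights, using mixed sheaves, and show that it degenerates for pure
input. For the Bott-Samelson spaces of unitary groups, Kitchloo
\cite{Ki} obtains degeneration from unstable Adams operations. His
result also holds over $\mathbb Z$, which we do not consider.

Our proof rests on two observations. First, a Bott-Samelson space may
be replaced by a product of circles and 3-spheres on which a torus acts
\emph{linearly}. Its $\BB$-equivariant cohomology is then computed by a
Koszul complex which is visibly a free resolution. Passing to the
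diagonal sets the left variables equal to the right ones, and this is
the definition of Hochschild homology. Second, the isomorphism so
obtained need not be compatible with anything in order to descend to
the $\IC_w$, because finitely generated graded modules can be cancelled
from direct sums. So we need neither the Bernstein-Lunts equivalence
nor a formality theorem, and there is no spectral sequence to
degenerate. The one deep input is the decomposition theorem for
Bott-Samelson resolutions, which is also used in \cite{WW}.

The ingredients are classical, and only their combination appears to be
new. The description of Bott-Samelson varieties by compact groups, and
as quotients of products of 3-spheres, comes from Bott and Samelson
\cite{BS} and Grossberg and Karshon \cite{GK}. Willems \cite{Wi} uses
it to compute their equivariant cohomology, and the resulting quadratic
relations also appear in \cite{Ki}. Koszul models for homogeneous
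spaces go back to Cartan; see \cite[\S 7]{BK} for biquotients and
\cite[\S 6]{WW} for smooth $G_w$. In type A, Koszul resolutions of
Bott-Samelson bimodules are the basis of \cite{Kh}. Splitting the lower
summands off a Bott-Samelson object is a customary induction in
Soergel's theory.

Theorem~\ref{main} does not single out an isomorphism. As a supplement,
we show that the same calculation provides a preferred one.

\begin{thm}\label{natural}
After dividing both sides of Theorem~\ref{main} by their $S$-torsion,
there is an isomorphism between them which is natural for all
morphisms of semi-simple complexes.
\end{thm}

There is in fact no torsion: $\HH_*(R_w)$ is a free $S$-module, by
Rasmussen \cite{Ra} in type A and by \cite{WW2} in general. We neither
use nor reprove this.

We treat products of spheres in Section~\ref{sec:spheres} and
Bott-Samelson spaces in Section~\ref{sec:BS}. The proof of
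Theorem~\ref{main} is finished in Section~\ref{sec:cancel}.
Section~\ref{sec:natural}, on which nothing else depends, contains the
proof of Theorem~\ref{natural}.

\section{Products of spheres and Koszul complexes}\label{sec:spheres}

Let $D$ be a compact torus. We view $A=H^*_D(pt)$ as the ring of
complex polynomial functions on the Lie algebra of $D$, and identify a
character $\chi$ with the linear form $d\chi/\sqrt{-1}$, of degree 2.
Recall Cartan's theorem (see \cite{GS}): for a compact $D$-manifold
$Z$, the $A$-algebra $H^*_D(Z)$ is the cohomology of
\[
  C_D(Z)=A\otimes\Omega^*(Z)^D,\qquad
  (d_D\omega)(X)=d\,\omega(X)+\iota_X\omega(X),
\]
naturally in $D$ and $Z$. Here $\iota_X$ is contraction with the vector
field generated by $X$.

\begin{defi}
A {\bf linear sphere} is either the circle $\Sph^1\subset\C$, with $D$
acting by a character $\chi$, or the sphere $\Sph^3\subset\C^2$, with
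$D$ acting on the two coordinates by characters $\chi$ and $\chi'$. Its
{\bf Euler class} is the linear form $\chi\in A$ in the first case, and
the quadratic form $\chi\chi'\in A$ in the second.
\end{defi}

For homogeneous $e_1,\dots,e_r\in A$, let $K(A;e_1,\dots,e_r)$ be the
Koszul complex $A\otimes\bigwedge(\xi_1,\dots,\xi_r)$ with
$d\xi_j=e_j$. The generator $\xi_j$ has homological degree 1 and
polynomial degree $\deg e_j$, and we give it total degree $\deg e_j-1$.
(An Euler class which happens to vanish keeps its degree, 2 or 4.)

\begin{lem}\label{spheres}
Let $Z$ be a product of linear spheres with Euler classes
$e_1,\dots,e_r$. Then $H^*_D(Z)$ is isomorphic, as a graded
$A$-algebra, to the cohomology of $K(A;e_1,\dots,e_r)$.
\end{lem}

\begin{proof}
On a circle with coordinate $u$, the form $\psi=d\arg u$ satisfies
$d_D\psi=\chi$. On a 3-sphere with coordinates $(u,v)$, put
$\theta=d\arg u$, $\theta'=d\arg v$ and
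\[
  \psi=\chi'\,|u|^2\theta+\chi\,|v|^2\theta'
       -d|u|^2\wedge\theta\wedge\theta'.
\]
All three terms are smooth, and the last is a non-zero constant
multiple of the round volume form. From $d_D\theta=\chi$,
$d_D\theta'=\chi'$ and $|u|^2+|v|^2=1$ we get $d_D\psi=\chi\chi'$.
Sending $\xi_j$ to the form $\psi$ of the $j$-th factor therefore
defines a map of $A$-algebras
\begin{equation}\label{eq:model}
  K(A;e_1,\dots,e_r)\longrightarrow C_D(Z)
\end{equation}
which commutes with the differentials.

If we set all the variables of $A$ to zero, \eqref{eq:model} becomes
the map $\bigwedge(\xi_1,\dots,\xi_r)\to\Omega^*(Z)^D$ taking $\xi_j$
to a volume form of the $j$-th sphere. Invariant forms compute $H^*(Z)$
since $D$ is connected, so this is a quasi-isomorphism by the K\"unneth
formula. Thus the cone of \eqref{eq:model}, which is free over $A$ and
bounded below, is acyclic modulo the variables. Now restore them one at
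a time. If a variable $x$ acts injectively on a bounded below complex
$N$ and $N/xN$ is acyclic, then $x$ acts bijectively on $H^*(N)$. As
$x$ raises degrees, $H^*(N)=0$. Hence the cone is acyclic.
\end{proof}

\section{The topology of Bott-Samelson spaces}\label{sec:BS}

Let $\Bi=(s_1,\dots,s_m)$ be any sequence of simple reflections,
possibly empty. Let $\al_j$ be the simple root and $P_j\supset B$ the
minimal parabolic belonging to $s_j$. The {\bf Bott-Samelson space}
\[
  \BSi=P_1\times_B\cdots\times_BP_m\times_BB
\]
is a smooth variety, on which $\BB$ acts through the two outer factors.
Multiplication is a proper equivariant map $\mu\colon\BSi\to G$.

Let $\vp_j\colon\mathrm{SL}(2)\to P_j$ be a root homomorphism for
$\al_j$, so that $\vp_j(\mathrm{diag}(z,z^{-1}))=\al_j^\vee(z)$. We
identify $\SU$ with $\Sph^3$ by taking the first row $(u,v)$ of a
matrix. Put $Z=\SU^m\times T_c$ and
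\[
  \pi\colon Z\to\BSi,\qquad
  (g_1,\dots,g_m,t)\mapsto[\vp_1(g_1),\dots,\vp_m(g_m),t].
\]
Let $U=(\Sph^1)^m$ and $D=T_c\times T_c\times U$. For
$(a,b,z)\in D$ we write
\[
  a_j=a\,\al_1^\vee(z_1)\cdots\al_j^\vee(z_j)\qquad(0\le j\le m),
\]
and we let $(a,b,z)$ act on $Z$ by
\begin{equation}\label{eq:action}
  (u_j,v_j)\mapsto\big(z_j^{-1}u_j,\ z_j\,\al_j(a_{j-1})\,v_j\big),
  \qquad t\mapsto a_m\,t\,b^{-1}.
\end{equation}
A basis $\lambda_1,\dots,\lambda_n$ of the character lattice identifies
$T_c$ with $(\Sph^1)^n$, and so $Z$ is a product of linear spheres.

\begin{lem}\label{quotient}
The group $U$ acts freely on $Z$, and $\pi$ induces a
$T_c\times T_c$-equivariant map $Z/U\to\BSi$ which is a homotopy
equivalence.
\end{lem}

\begin{proof}
Conjugating $\vp_j(g_j)$ by $a_{j-1}$ fixes $u_j$ and multiplies $v_j$
by $\al_j(a_{j-1})$. Multiplying on the right by $\al_j^\vee(z_j)^{-1}$
scales $(u_j,v_j)$ by $(z_j^{-1},z_j)$. So \eqref{eq:action} replaces
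$\vp_j(g_j)$ by $a_{j-1}\vp_j(g_j)a_j^{-1}$. The elements
$a_1,\dots,a_m$ cancel in $\BSi$, whence
$\pi((a,b,z)\cdot p)=(a,b)\cdot\pi(p)$ for all $p\in Z$.

Each $\vp_j$ induces a bijection $\SU/\Sph^1\to P_j/B$. Moving elements
of $B$ from left to right, we see that $\SU^m\to\BSi/B$ is onto.
Suppose that $g$ and $g'$ have the same image. Then $g_1$ and $g_1'$
agree in $P_1/B$, so exactly one $z_1$ takes $g_1$ to $g_1'$. After it
has acted, the second entries agree in $P_2/B$, which determines $z_2$,
and so on; note that $z_j$ does not move $g_1,\dots,g_{j-1}$. Thus $U$
acts freely on $\SU^m$, and $\SU^m/U\to\BSi/B$ is a continuous
bijection of compact Hausdorff spaces.

Over this homeomorphism, $Z/U\to\BSi$ is a map from a principal
$T_c$-bundle to a principal $B$-bundle. On fibers it is the inclusion
$T_c\subset B$, which is a homotopy equivalence.
\end{proof}

\begin{prop}\label{BS}
There is an isomorphism of graded $S$-modules
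\[
  \Phi_\Bi\colon\HH_*\big(H^*_{\BB}(\BSi)\big)
  \xrightarrow{\ \sim\ }H^*_B(\BSi),
\]
and these modules are finitely generated.
\end{prop}

\begin{proof}
Let $D'\subset D$ be the subtorus on which $a=b$. By
Lemma~\ref{quotient},
\[
  H^*_{\BB}(\BSi)=H^*_D(Z),\qquad H^*_B(\BSi)=H^*_{D'}(Z).
\]
Let $x_k$, $y_k$ and $\zeta_j$ be the linear forms of the characters
$\lambda_k(a)$, $\lambda_k(b)$ and $z_j$. Then $S\otimes S=\C[x,y]$ and
$A=H^*_D(pt)=\C[x,y,\zeta]$. For a character $\lambda$ of $T_c$, let
$\lambda^{(j)}$ be the linear form of $\lambda(a_j)$. It involves only
the $x_k$ and $\zeta_1,\dots,\zeta_j$. By \eqref{eq:action}, the Euler
classes of the factors of $Z$ are
\[
  e_j=-\zeta_j\big(\zeta_j+\al_j^{(j-1)}\big)\quad(1\le j\le m),\qquad
  f_k=\lambda_k^{(m)}-y_k\quad(1\le k\le n).
\]
Adjoin the variables $\zeta_1,\dots,\zeta_m,y_1,\dots,y_n$ to $\C[x]$
in this order. Up to sign, each of $e_1,\dots,e_m,f_1,\dots,f_n$ is
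monic in the corresponding variable and involves no later one, so they
form a regular sequence. Their Koszul complex $K_\Bi$ is therefore a
resolution of $A/(e,f)$, and this quotient is $H^*_{\BB}(\BSi)$ by
Lemma~\ref{spheres}. The terms of $K_\Bi$ are free over $A$, hence over
$S\otimes S$. By the definition of $\Tor$,
\[
  \HH_*\big(H^*_{\BB}(\BSi)\big)=H^*\big(S\otimes_{S\otimes S}K_\Bi\big).
\]

The complex on the right is obtained from $K_\Bi$ by setting $x=y$. In
other words, it is the Koszul complex of the Euler classes of the same
spheres for the torus $D'$. By Lemma~\ref{spheres} again, its
cohomology is $H^*_{D'}(Z)=H^*_B(\BSi)$.

Finally, the monic relations make $A/(e,f)$ finite over $\C[x]$, and so
over $S\otimes S$. Its Hochschild homology is therefore finitely
generated over $S$.
\end{proof}

\begin{remark}
We have $\lambda^{(j)}=\lambda^{(j-1)}+\langle\lambda,\al_j^\vee\rangle\zeta_j$
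and $4e_j=(\al_j^{(j-1)})^2-(\al_j^{(j)})^2$. Thus $A/(e,f)$ is the
usual Bott-Samelson bimodule
$S\otimes_{S^{s_1}}\cdots\otimes_{S^{s_m}}S$, with $\lambda^{(j)}$
corresponding to $\lambda$ in the factor numbered $j$, counting from 0.
For example, let $G=\mathrm{SL}(2)$ and $m=1$. Then
$e=-\zeta(\zeta+2x)$ and $f=x+\zeta-y$, so $K_\Bi$ resolves
$\C[x,y]/(x^2-y^2)$. When $x=y$, the element $f=\zeta$ divides $e$, and
the cohomology is free over $\C[x]$ on generators of degrees 0 and 3,
as it should be for $H^*_{T_c}(\SU)$.
\end{remark}

\section{Hochschild homology and cancellation}\label{sec:cancel}

To pass to intersection cohomology we need two standard facts.

\smallskip\noindent
{\bf The decomposition theorem} (\cite[6.2.5]{BBD}, \cite[5.3]{BL}).
Let a linear algebraic group act on complex varieties $X$ and $Y$, with
$X$ smooth, and let $\mu\colon X\to Y$ be proper and equivariant. Then,
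in the equivariant derived category, $\mu_*\Cs_X$ is a finite direct
sum of shifts of simple equivariant perverse sheaves.

\smallskip\noindent
{\bf Cancellation.} If $M$, $M'$ and $N$ are finitely generated graded
$S$-modules and $M\oplus N\cong M'\oplus N$, then $M\cong M'$. Indeed,
the spaces of degree zero maps between such modules are finite
dimensional, so the Krull-Schmidt theorem holds for them \cite{At}.

\begin{proof}[Proof of Theorem~\ref{main}]
Write
\[
  \Alg(\F)=\HH_*\big(\hc_{\BB}(G,\F)\big),\qquad\Top(\F)=\hc_B(G,\F).
\]
Both functors commute with finite direct sums and shifts, so it is
enough to show that $\Alg(\IC_w)\cong\Top(\IC_w)$. We use induction on
the length of $w$.

Let $\Bi$ be a reduced word for $w$. Then $\mu\colon\BSi\to G$ has
image $G_w$ and is an isomorphism over $BwB$. By the decomposition
theorem,
\begin{equation}\label{eq:decomp}
  \mu_*\Cs_{\BSi}[d]\cong\IC_w\oplus\F'
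\end{equation}
for some $d$, where $\F'$ is a sum of shifts of $\IC_{w'}$ with $w'<w$.
(If $w=1$, then $\F'=0$.) Proposition~\ref{BS} gives an isomorphism of
finitely generated graded $S$-modules
\[
  \Alg(\IC_w)\oplus\Alg(\F')\cong\Top(\IC_w)\oplus\Top(\F').
\]
By induction $\Alg(\F')\cong\Top(\F')$, and we cancel this summand.
\end{proof}

\begin{remark}
The proof uses no special property of the diagonal. For any subtorus
$H\subset T_c\times T_c$, taking $D'=H\times U$ gives
\[
  \hc_H(G,\F)\cong\bigoplus_i
  \Tor_i^{S\otimes S}\big(H^*_H(pt),\hc_{\BB}(G,\F)\big)[i].
\]
This includes twisted conjugation and ordinary cohomology.
\end{remark}

\section{Fixed points and functoriality}\label{sec:natural}

As in \cite[Theorem 1.4]{WW}, we compare the two sides by restricting
to $T$, the fixed locus of conjugation. Let $Q$ be the fraction field
of $S$. We will use the localization theorem \cite[Theorem 6.2]{GKM}:
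for a $T$-variety $X$, the restriction map
$Q\otimes_SH^*_T(X)\to Q\otimes_SH^*_T(X^T)$ is an isomorphism.

For a semi-simple complex $\F$, put $M(\F)=\hc_{T\times T}(T,\F|_T)$.
This is a module over $H^*_{T\times T}(T)=S$, so its left and right
$S$-actions agree. There are natural isomorphisms
\[
  \HH_*(M(\F))\cong M(\F)\otimes_S\HH_*(S),\qquad
  \hc_T(T,\F|_T)\cong M(\F)\otimes_SH^*_T(T).
\]
The first holds because the differential of
$M(\F)\otimes_{S\otimes S}K_\emptyset$ is zero. The second is the
K\"unneth formula: conjugation is trivial on $T$, and equivariance for
translations makes $\F|_T$ the pullback of its stalk at 1. Identify
$\HH_*(S)$ with $H^*_T(T)$ by $\Phi_\emptyset$. Restriction to $T$ then
gives natural maps
\[
  \Alg(\F)\xrightarrow{\ \rho\ }L(\F)\xleftarrow{\ \sigma\ }\Top(\F),
  \qquad L(\F)=Q\otimes_SM(\F)\otimes_SH^*_T(T).
\]

\begin{prop}\label{image}
The maps $\rho$ and $\sigma$ have the same image, and their kernels are
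the torsion submodules.
\end{prop}

\begin{proof}
The assertion is stable under shifts, direct sums and direct summands.
By \eqref{eq:decomp} we may assume that $\F=\mu_*\Cs_{\BSi}$. Then
$L(\F)=Q\otimes_SH^*_T(\mu^{-1}(T))$ by proper base change.

For $\ep\in\{0,1\}^m$, let $g_\ep=(g_1,\dots,g_m)\in\SU^m$ be the point
with coordinates $(u_j,v_j)=(1-\ep_j,\ep_j)$. The images of these
points are the $T$-fixed points of $\BSi/B$. A fixed point of $\BSi$
lies over one of them and is sent into $T$ by $\mu$. Hence the
components of $\BSi^T$ are the images of the $T\times T$-equivariant
embeddings
\[
  i_\ep\colon T\to\BSi,\qquad t\mapsto[\vp_1(g_1),\dots,\vp_m(g_m),t],
\]
for those $\ep$ with $s_1^{\ep_1}\cdots s_m^{\ep_m}=1$. Localization
identifies $L(\F)$ with $\bigoplus_\ep Q\otimes_SH^*_T(T)$. The
components of $\sigma$ are then the maps $i_\ep^*$, so $\ker\sigma$ is
the torsion submodule, by localization for $\BSi$. Each $\mu i_\ep$ is
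a translation of $T$ and acts trivially on $H^*_T(T)$, so the
components of $\rho$ are the maps $\Phi_\emptyset\circ\HH_*(i_\ep^*)$.
Since $\Phi_\Bi$ is an isomorphism, it remains to check that
\begin{equation}\label{eq:compat}
  i_\ep^*\circ\Phi_\Bi=\Phi_\emptyset\circ\HH_*(i_\ep^*).
\end{equation}

Because $U$ acts freely and the image of $g_\ep$ in $\SU^m/U$ is fixed,
the stabilizer of $g_\ep$ in $D$ projects isomorphically onto
$T_c\times T_c$. It acts on $\{g_\ep\}\times T_c\subset Z$ by
$t\mapsto atb^{-1}$, and $i_\ep^*$ is restriction to this subgroup and
this submanifold. The restriction kills the forms $\psi$ of the
3-spheres, as these have odd degree and are being restricted to a
point. It preserves the forms $\psi$ of the circles. Through
\eqref{eq:model}, it therefore comes from a map of free
$S\otimes S$-resolutions $K_\Bi\to K_\emptyset$, which lifts
$i_\ep^*\colon H^*_{\BB}(\BSi)\to S$. Setting $x=y$ gives
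\eqref{eq:compat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{natural}]
By Proposition~\ref{image}, $\sigma^{-1}\rho$ is a well defined
isomorphism between the quotients by torsion. It preserves degrees and
is natural, because the same is true of restriction to $T$.
\end{proof}

This also recovers the Hochschild grading. We have
$H^*_T(T)=S\otimes H^*(T)$, and $\Phi_\emptyset$ takes $\HH_i(S)$ to
$S\otimes H^i(T)$. So, modulo torsion, $\HH_i$ corresponds to the
classes whose restriction to $T$ lies in $M(\F)\otimes H^i(T)$.

\end{document}
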